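\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{A pointwise sparse estimate in the operator order and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a noncommutative sparse domination theorem. A Calder\'on--Zygmund operator acting on Hermitian matrix-valued functions is bounded pointwise, in the operator order, by a positive dyadic shift built from compressions of averages. The constant does not depend on the size of the matrices. Applications include an inequality for arbitrary matrix weights and a Coifman--Fefferman inequality in the trace class.
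\end{abstract}

\maketitle

\section{Introduction}

Sparse domination replaces a singular integral by a positive sum of averages. It grew out of Lerner's proof \cite{Le} of Hyt\"onen's $A_2$ theorem \cite{Hy1}. Its pointwise form is due to Conde-Alonso and Rey \cite{CR} and to Lerner and Nazarov \cite{LN}, and was extended to Dini kernels by Lacey \cite{La}: given a Calder\'on--Zygmund operator $T$ and a function $f$, there is a sparse collection of cubes $\mathcal S$ with
\begin{equation}\label{scalar}
|Tf(x)|\le C\sum_{Q\in\mathcal S}\langle |f|\rangle_Q\one_Q(x).
\end{equation}
Here $\langle\cdot\rangle_Q$ is the average over $Q$. Sparse means that the cubes contain pairwise disjoint sets $E(Q)$ with $|E(Q)|\gtrsim|Q|$.

This paper concerns the analogue of \eqref{scalar} in noncommutative analysis. Now $f$ takes values in the $n\times n$ matrices, $T$ acts entry by entry, and $B\le B'$ means that $B'-B$ is positive semidefinite. The essential requirement is that constants be independent of $n$.

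There are three lines of earlier work. First, one may replace absolute values in \eqref{scalar} by the norm of a UMD space \cite{HH}; see \cite{GJOW} for the use of this approach in noncommutative weighted theory. This forgets the operator order, and it excludes the trace norm. Second, the convex body domination of Nazarov, Petermichl, Treil and Volberg \cite{NPTV}, recently derived from scalar sparse bounds in \cite{LL}, keeps directional information but has constants that grow with $n$. Third, Parcet's weak type theorem \cite{Pa} and its successors, such as \cite{CCP,FJWZ}, are independent of $n$, but they are distributional estimates. We know of no earlier sparse bound in the operator order that is uniform in $n$.

A collection of cubes cannot give such a bound. If $\pm Tf\le C\sum_{Q\in\mathcal S}\langle|f|\rangle_Q\one_Q$ held for diagonal $f$, then $T$ would be bounded on $L^2(\ell^\infty_n)$ uniformly in $n$, which is false for the Hilbert transform. We therefore select pairs consisting of a cube and a direction.

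Let $\mathscr D^*$ be the union of the usual $3^d$ shifted dyadic grids. Every cube $Q$ with sides parallel to the axes lies in a cube of $\mathscr D^*$ of side at most $6\ell(Q)$. Let $\mathcal P$ be a finite set of rank-one orthogonal projections on $\mathbb C^n$. A \emph{sparse family} is a collection $\theta=\{\theta_{Q,p}\}_{Q\in\mathscr D^*,\,p\in\mathcal P}$ of nonnegative measurable functions, with $\theta_{Q,p}=0$ outside $Q$, such that
\begin{equation}\label{sparse}
\sum_{Q,p}\theta_{Q,p}(x)\,p\le\Id\quad\text{for a.e. }x.
\end{equation}
The associated positive shift is
\[
\A_\theta f(x)=\sum_{Q,p}\alpha_{Q,p}\;p\,\langle f\rangle_Q\,p\;\one_Q(x),\qquad \alpha_{Q,p}=\langle\theta_{Q,p}\rangle_Q .
\]
For $n=1$ and $\theta_Q=\one_{E(Q)}$, condition \eqref{sparse} says that the sets $E(Q)$ are disjoint. In general it implies the operator Carleson condition $\sum_{Q\subseteq R}\sum_p\alpha_{Q,p}|Q|\,p\le|R|\,\Id$.

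By a Calder\'on--Zygmund operator we mean a bounded operator on $L^2(\R^d)$ with a standard kernel, H\"older continuous of some order $\delta>0$ in each variable. We assume that it preserves real functions. This is no restriction, since real and imaginary parts can be treated separately.

\begin{ltheorem}\label{thmA}
For every Calder\'on--Zygmund operator $T$ there is a constant $C_T$ with the following property. For every $n$ and every integrable function $f$ on $\R^d$ with values in the Hermitian $n\times n$ matrices, there is a sparse family $\theta$ such that
\[
-C_T\,\A_\theta|f|(x)\le Tf(x)\le C_T\,\A_\theta|f|(x)\quad\text{for a.e. }x\in\R^d,
\]
where $|f|=(f^2)^{1/2}$.
\end{ltheorem}

The scalar proofs stop when something becomes large, use a weak type inequality to see that this happens on at most half of a cube, and start again. For large matrices something may become large at every point, each time in a different direction, and the stopping projections of different generations do not commute.

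Our construction never starts again. It stops two functions at once, removing a direction for one of them only when it can be paired with a direction for the other. It then sorts the removed directions according to the current sizes of the two functions, and a potential bounds the total amount of sorting. This gives a bilinear estimate, from which the sparse family is obtained by convex duality.

Several ingredients have known ancestors. The stopping procedure is a two-function version of Cuculescu's construction \cite{Cu}, with the levels nested as in \cite{Ra}. The potential is made of tangent planes to $(xy)^s$, a Bellman function familiar from \cite{NTV}. Off-diagonal errors are handled by the Cauchy--Schwarz device of \cite{CCP}. For the scalar links between sparse forms, bisublinear maximal functions and duality, see \cite{CDO,Ha}.

As a first application, singular integrals are controlled by noncommutative maximal functions. Call a measurable $F$ a \emph{majorant} of $f$ if, for a.e.\ $x$, we have $F(x)\ge\langle|f|\rangle_Q$ whenever $x\in Q\in\mathscr D^*$. Put
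\[
\mathfrak mf(x)=\inf\{\tr B:\ B\ge\langle|f|\rangle_Q\text{ whenever }x\in Q\in\mathscr D^*\}.
\]
We write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values, $\|\cdot\|_r$ for the norm of the Schatten class $S_r$, and $[w]_{A_\infty}=\sup_Qw(Q)^{-1}\int_QM(w\one_Q)$, where $M$ is the Hardy--Littlewood maximal operator.

\begin{ltheorem}\label{thmB}
Let $T$ and $f$ be as in Theorem \ref{thmA}. Let $W\ge0$ be any locally integrable matrix weight, and let $F$ and $G$ be majorants of $f$ and $W$. Then
\begin{equation}\label{B1}
\int\|W^{1/2}(Tf)W^{1/2}\|_1\le C_T\int\sum_{k=1}^n\sigma_k(F)\,\sigma_k(G).
\end{equation}
Moreover, for every scalar weight $w\in A_\infty$,
\begin{equation}\label{B2}
\int\|Tf\|_1\,w\le C_d\,C_T\,[w]_{A_\infty}\int\mathfrak mf\;w .
\end{equation}
\end{ltheorem}

The sum in \eqref{B1} is at most $\|F\|_E\|G\|_{E^*}$ for every unitarily invariant norm $E$, whether or not it is UMD. The second application shows that the dominating operators obey the same basic bounds as their scalar models.

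\begin{ltheorem}\label{thmC}
Uniformly in $n$ and in the sparse family $\theta$, the operator $\A_\theta$ is bounded on $L^r(\R^d;S_r)$ for $1<r<\infty$, and its norm on $L^2(w;S_2)$ is at most $C_d[w]_{A_2}$.
\end{ltheorem}

The resulting bounds for $T$ are known from UMD theory. Here they follow from the noncommutative Doob inequality in a few lines.

Some questions remain. We lose a power of the complexity of dyadic shifts, so the argument does not reach Dini kernels. We also do not treat maximal truncations or general von Neumann algebras.

\section{Pointwise domination}

Implicit constants depend only on $d$, and on $T$ when it is present. We write $f_Q=\langle f\rangle_Q$, $B[\xi]=\langle B\xi,\xi\rangle$, and $\|B\|$ for the operator norm. The parent of $Q$ is $\widehat Q$, and its $i$-th ancestor is $Q^{(i)}$. For $f\ge0$ we will often use that $f_Q\le2^df_{\widehat Q}$.

Let $f,g\ge0$. We say that a matrix function $A\ge0$ \emph{controls} $(f,g)$ on a collection of cubes $\mathcal F$ if
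\begin{equation}\label{control}
f_Q[\xi]\,g_Q[\xi]\le A(x)[\xi]\qquad\text{whenever }x\in Q\in\mathcal F\text{ and }|\xi|=1 .
\end{equation}
Fix a cube $Q_0$, and let $\mathcal T$ be the tree of its dyadic subcubes down to some finite generation. If $Q\in\mathcal T$ is not a leaf, put $\Delta_Qf=\sum_{Q'}(f_{Q'}-f_Q)\one_{Q'}$, where $Q'$ runs over the children of $Q$. For all other cubes put $\Delta_Qf=0$. Let $\Delta_R^if=\sum_{I^{(i)}=R}\Delta_If$. The main work lies in the following estimate.

\begin{proposition}\label{main}
Suppose that $A$ controls $(f,g)$ on $\mathcal T$, and let $\mathfrak A=\int_{Q_0}\tr A$. For $0\le i,j<m$,
\begin{equation}\label{shift}
\sum_{R\in\mathcal T}\frac1{|R|}\int_R\int_R\bigl|\tr\bigl(\Delta_R^if(y)\,\Delta_R^jg(x)\bigr)\bigr|\,dy\,dx\lesssim m^5\,\mathfrak A .
\end{equation}
For every scalar function $\psi$ with $\|\psi\|_{\mathrm{BMO}}\le1$,
\begin{equation}\label{para}
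\sum_{Q\in\mathcal T}\int_Q|\Delta_Q\psi|\,\bigl|\tr(f_Q\,\Delta_Qg)\bigr|\lesssim\mathfrak A .
\end{equation}
\end{proposition}

The proof rests on three lemmas, which construct the stopping projections, sort their ranges, and bound the energy of each piece. We may assume that all $f_Q$ and $g_Q$ are invertible. Indeed, $\mathcal T$ is finite, so adding $\varepsilon\Id$ to $f$ and $g$ only requires adding $o(1)\Id$ to $A$. The letters $t,\lambda,\nu$ always range over $2^{\mathbb Z}$.

\begin{lemma}\label{stop}
There are projections $q_Q^t$, $Q\in\mathcal T$, such that:
\begin{enumerate}
\item[(i)] $q_Q^t\le q_{\widehat Q}^t$ and $q_Q^{t/2}\le q_Q^t$. Also, $q_Q^t=\Id$ for large $t$ and $q_Q^t=0$ for small $t$.
\item[(ii)] The numbers $a_Q^t=\|q_Q^tf_Qq_Q^t\|$ and $b_Q^t=\|q_Q^tg_Qq_Q^t\|$ satisfy $a_Q^tb_Q^t\le t$.
\item[(iii)] $\sum_tt\rk(\Id-q_Q^t)\lesssim\tr A(x)$ for every $x\in Q$.
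\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$. We define projections $e_Q^t$ going down the tree. Start with $e=\Id$ at $Q_0$, and with $e=e^t_{\widehat Q}$ at any other cube $Q$. As long as
\[
\|ef_Qe\|\,\|eg_Qe\|>t,
\]
choose unit eigenvectors $\xi$ of $ef_Qe$ and $\eta$ of $eg_Qe$ for the largest eigenvalues, and replace $e$ by the projection onto $\ran e\cap\{\xi,\eta\}^\perp$. The final value is $e_Q^t$. Let $q_Q^t$ project onto $\bigcap_{t'\ge t}\ran e_Q^{t'}$. Then (i) and (ii) hold.

Fix $x\in Q$ and write $A=A(x)$. Let $N_t$ be the number of steps performed at level $t$ at $Q$ and its ancestors. The sum in (iii) is at most $4\sum_ttN_t$, so we must estimate $N=N_t$.

Let $R\in\mathcal T$ contain $Q$, and let $\xi,\eta$ be unit vectors. By \eqref{control}, $\zeta=\xi+e^{i\varphi}\eta$ satisfies $f_R[\zeta]g_R[\zeta]\le4A[\zeta]$. Positivity gives
\[
f_R[\zeta]=(f_R[\xi]+f_R[\eta])\bigl(1+\varrho\cos(\varphi-\varphi_0)\bigr)
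\]
with $0\le\varrho\le1$, and similarly for $g_R$. Averaging in $\varphi$ yields $f_R[\xi]g_R[\eta]\le8(A[\xi]+A[\eta])$. Define $D=\max(32A/t,1)$ by functional calculus. Then
\[
f_R[\xi]\,g_R[\eta]\le\frac t4\bigl(D[\xi]+D[\eta]\bigr)\le\frac t2D[\xi]D[\eta].
\]
Hence $f_R\le\omega_RD$ and $g_R\le\omega_R'D$ for some numbers with $\omega_R\omega_R'\le t/2$.

Suppose that step $k$ occurs at the cube $R_k$, with eigenvectors $\xi_k,\eta_k$ and eigenvalues $\mu_k,\mu_k'$. The vectors $\xi_k$ are orthonormal, and $\langle f_{R_k}\xi_k,\xi_l\rangle=0$ for $l>k$. Put $z_k=D^{-1/2}f_{R_k}\xi_k$, so that $|z_k|^2\le\omega_{R_k}\mu_k$. The matrix $(\langle z_k,D^{1/2}\xi_l\rangle)_{k,l}$ is triangular with diagonal entries $\mu_k$. By the Cauchy--Binet formula and the inequalities of Cauchy--Schwarz and Hadamard,
\[
\prod_k\mu_k^2\le\Bigl(\prod_k\omega_{R_k}\mu_k\Bigr)\det(\langle D\xi_k,\xi_l\rangle)_{k,l}\le\Bigl(\prod_k\omega_{R_k}\mu_k\Bigr)\det D .
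\]
The last step uses $D\ge\Id$. The same argument applies to $g$. Since $\mu_k\mu_k'>t$, we obtain $t^N\le(t/2)^N(\det D)^2$. Therefore
\[
\sum_ttN_t\le2\sum_k\sum_tt\log_2^+\frac{32\sigma_k(A)}t\lesssim\tr A.\qedhere
\]
\end{proof}

Set $q^t_{\widehat Q_0}=\Id$ and $\delta_Q^t=\rk(q^t_{\widehat Q}-q_Q^t)$. Integrating (iii) over the leaves gives
\begin{equation}\label{changes}
\sum_{Q\in\mathcal T}|Q|\sum_tt\,\delta_Q^t\lesssim\mathfrak A .
\end{equation}

Lemma \ref{stop} controls only the product $a_Q^tb_Q^t$, and the two factors may fluctuate wildly. The next construction deals with this. Fix $0<s\le1/8$. A \emph{class} is a triple $c=(t,\lambda,\nu)$. Its \emph{level} is $t$, and its \emph{weight} is
\[
\gamma_c=t\,(\lambda\nu/t)^s .
\]
We will attach a projection $P_Q^c$ to each class and each cube, and call $c$ \emph{active} at $Q$ if $P_Q^c\ne0$. By convention $P^c_{\widehat Q_0}=0$. The changes that affect $c$ at $Q$ are counted by
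\[
\rho_Q^c=\rk(P_Q^c-P_{\widehat Q}^c)+\delta_Q^t\,\one_{\{c\text{ is active at }\widehat Q\}} .
\]

\begin{lemma}\label{sort}
The projections $P_Q^c$ can be chosen so that:
\begin{enumerate}
\item[(i)] Those of level $t$ are mutually orthogonal and add up to $q_Q^t-q_Q^{t/2}$.
\item[(ii)] For every unit vector $\xi\in\ran P_Q^c$, both $f_Q[\xi]/\lambda$ and $g_Q[\xi]/\nu$ lie in $[1/32,32]$.
\item[(iii)] $\sum_Q|Q|\sum_c\gamma_c\rho_Q^c\lesssim s^{-3}\mathfrak A$.
\end{enumerate}
\end{lemma}

Note that, by (i) and (ii), an active class has $\lambda\le32a_Q^t$ and $\nu\le32b_Q^t$. Hence, for active classes and $0<\varepsilon\le1$,
\begin{equation}\label{active}
a_Q^t\nu\lesssim t,\qquad b_Q^t\lambda\lesssim t,\qquad\sum_{\substack{c\text{ of level }t\\ \text{active at }Q}}(\lambda\nu/t)^\varepsilon\lesssim\varepsilon^{-2}.
\end{equation}

\begin{proof}
Fix $t$. We again go down the tree. At the cube $Q$, the \emph{price} of a unit vector $\xi$ in the class $c$ is
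\[
\gamma_c(1-2s+sx+sy),\qquad\text{where } x=f_Q[\xi]/\lambda,\quad y=g_Q[\xi]/\nu .
\]
It is at least $3\gamma_c/4$. The \emph{natural class} of $\xi$ is the one for which $x,y\in(1/2,1]$. Put $H(\xi)=t(f_Q[\xi]g_Q[\xi]/t)^s=\gamma_c(xy)^s$. In the natural class, both the price and the weight are at most $4^sH(\xi)$. If instead $x\notin[1/32,32]$, the weighted arithmetic-geometric mean inequality gives
\[
1-2s+sx+sy=(1-3s)+2s\frac{1+x}2+sy\ge\Bigl(\frac{(1+x)^2y}4\Bigr)^s\ge(8xy)^s .
\]
The same holds if $y\notin[1/32,32]$. So a vector that violates (ii) has price at least $8^sH(\xi)$.

The \emph{potential} at $Q$ of a family of mutually orthogonal projections $P^c$ is
\[
\sum_c\gamma_c\tr\Bigl(P^c\bigl((1-2s)\Id+sf_Q/\lambda+sg_Q/\nu\bigr)\Bigr).
\]
This is the total price of any orthonormal basis adapted to the family. Let $\Phi_Q^-$ and $\Phi_Q$ be the potentials at $Q$ of $\{P^c_{\widehat Q}\}$ and of $\{P^c_Q\}$. We pass from the first family to the second in two stages.

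\smallskip
\emph{Stage 1: changing the space.} Let $V$ and $V'$ be the ranges of $q^t_{\widehat Q}-q^{t/2}_{\widehat Q}$ and $q^t_Q-q^{t/2}_Q$, and put $r_Q=\delta_Q^t+\delta_Q^{t/2}$. The two projections differ by rank at most $r_Q$, so $V\cap V'$ has codimension at most $r_Q$ in both spaces. Let $Z=V\ominus(V\cap V')$. From each class we delete the subspace $Z_c=P^c_{\widehat Q}Z$. What remains is orthogonal to $Z$, and so lies in $V'$. By \eqref{active} at $\widehat Q$,
\[
\sum_c\gamma_c\dim Z_c\lesssim s^{-2}t\,r_Q .
\]

Write $a=a^t_{\widehat Q}$ and $b=b^t_{\widehat Q}$. Let $\mathcal C$ be the set of classes active at $\widehat Q$ with $\lambda/a\le\nu/b$. Put $Y_1=\bigoplus_{c\in\mathcal C}Z_c$, $Y_2=\bigoplus_{c\notin\mathcal C}Z_c$ and $Y_k'=Y_k\cap Z^\perp$. The vectors that were kept, together with $Y_1'$ and $Y_2'$, span a subspace of $V'$ of codimension at most $3r_Q$. Let $Y_3$ be its orthogonal complement in $V'$.

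Choose an orthonormal eigenbasis of the compression of $f_Q$ to $Y_1'$, an orthonormal eigenbasis of the compression of $g_Q$ to $Y_2'$, and any orthonormal basis of $Y_3$. Insert each of these vectors in its natural class. Now (i) holds at $Q$.

We estimate the cost. By eigenvalue interlacing and the concavity of $u\mapsto u^s$, the basis of $Y_1'$ satisfies
\[
\sum_\xi f_Q[\xi]^s\le\tr\bigl((f_Q|_{Y_1})^s\bigr)\lesssim r_Q\sum_{c\in\mathcal C}\lambda^s ,
\]
where $f_Q|_{Y_1}$ is the compression to $Y_1$. We also have $g_Q[\xi]\le2^db$ and $ab\le t$. The classes in $\mathcal C$ satisfy $\lambda/a\le\nu/b\le32$, so
\[
\sum_\xi H(\xi)\lesssim t\,r_Q\sum_{c\in\mathcal C}(\lambda/a)^s\lesssim t\,r_Q\sum_{k\ge0}(k+1)2^{-ks}\lesssim s^{-2}t\,r_Q .
\]
The estimate for $Y_2'$ is symmetric. On $Y_3$ we have $H\le t$ by Lemma \ref{stop}(ii). Thus the increase of the potential in this stage is $O(s^{-2}t\,r_Q)$, and so is the total weight of the deleted and inserted vectors.

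\smallskip
\emph{Stage 2: restoring} (ii). As long as some class $c$ contains a unit vector $\xi$ that violates (ii), move $\xi$ to its natural class $c'$. That is, subtract $\xi\xi^*$ from $P^c$ and add it to $P^{c'}$. The price of $\xi$ is divided by at least $2^s$, so the potential drops by at least a constant times $s(\gamma_c+\gamma_{c'})$. The drop is also at least $(8^s-4^s)H(\xi)$. This is bounded below because $f_Q$ and $g_Q$ are invertible, so the process terminates. The outcome is $\{P_Q^c\}$.

\smallskip
Let $M_Q$ be the sum of $\gamma_c+\gamma_{c'}$ over all moves made at $Q$. We have shown that
\[
c_0sM_Q\le\Phi_Q^--\Phi_Q+Cs^{-2}t\,r_Q
\]
with an absolute $c_0>0$. The potential is affine in $(f_Q,g_Q)$, so the average of $\Phi^-_{Q'}$ over the children of $Q$ is $\Phi_Q$. Since $\Phi^-_{Q_0}=0$ and potentials are nonnegative, $\sum_Q|Q|(\Phi_Q^--\Phi_Q)\le0$. Hence $\sum_Q|Q|M_Q\lesssim s^{-3}t\sum_Q|Q|r_Q$. Finally, Stage 1 and \eqref{active} give
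\[
\sum_{c\text{ of level }t}\gamma_c\rho_Q^c\lesssim M_Q+s^{-2}t\,r_Q .
\]
Summing in $Q$ and $t$ and using \eqref{changes} proves (iii).
\end{proof}

For $c$ active at $Q$, define
\[
\kappa_Q^c=\Bigl(\frac\nu\lambda\Bigr)^{1-s}\Bigl(\frac t{(a_Q^t)^2}\Bigr)^s,\qquad
\tilde\kappa_Q^c=\Bigl(\frac\lambda\nu\Bigr)^{1-s}\Bigl(\frac t{(b_Q^t)^2}\Bigr)^s .
\]
For inactive classes set both numbers equal to zero. For active ones, Lemma \ref{stop}(ii) and \eqref{active} give
\begin{equation}\label{kappa}
\kappa_Q^c\tilde\kappa_Q^c\ge1,\qquad
\kappa_Q^c\,a_Q^t\lambda=\gamma_c\Bigl(\frac{a_Q^t\nu}t\Bigr)^{1-2s}\lesssim\gamma_c,\qquad
\tilde\kappa_Q^c\,b_Q^t\nu\lesssim\gamma_c .
\end{equation}

\begin{lemma}\label{energy}
We have
\[
\sum_{Q}\sum_c\int_Q\Bigl(\kappa_Q^c\|q_Q^t(\Delta_Qf)P_Q^c\|_2^2+\tilde\kappa_Q^c\|q_Q^t(\Delta_Qg)P_Q^c\|_2^2\Bigr)\lesssim s^{-3}\mathfrak A .
\]
\end{lemma}

\begin{proof}
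By symmetry it is enough to treat $f$. Fix $c$, and put
\[
u_Q=q_Q^tf_QP_Q^c,\qquad u_Q^-=q^t_{\widehat Q}f_QP^c_{\widehat Q},\qquad L=(\lambda t/\nu)^{1/2},\qquad\Psi(u)=\gamma_c\tr|u/L|^{2-4s}.
\]
Suppose that $c$ is active at $Q$, and let $Q'$ run over the children of $Q$. By positivity and \eqref{active}, the matrices $u_Q$ and $u^-_{Q'}$ have operator norm at most $\varrho=C(a_Q^t\lambda)^{1/2}\lesssim L$.

The scalar function $|x|^{2-4s}-\frac38\varrho^{-4s}x^2$ is convex on $[-\varrho,\varrho]$. The trace of a convex function of a Hermitian matrix is convex. Applying this to $\left(\begin{smallmatrix}0&u\\u^*&0\end{smallmatrix}\right)$ shows that $\tr|u|^{2-4s}-\frac38\varrho^{-4s}\|u\|_2^2$ is convex on $\{\|u\|\le\varrho\}$. Now $u_Q$ is the average of the $u^-_{Q'}$, and $\gamma_cL^{4s-2}(a_Q^t\lambda)^{-2s}=\kappa_Q^c$. Therefore
\[
\kappa_Q^c\int_Q\|q_Q^t(\Delta_Qf)P_Q^c\|_2^2\lesssim\sum_{Q'}|Q'|\Psi(u^-_{Q'})-|Q|\Psi(u_Q).
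\]
Both sides vanish if $c$ is inactive at $Q$. The sum of the right-hand side over the cubes that are not leaves is at most
\[
\sum_{Q\ne Q_0}|Q|\bigl(\Psi(u_Q^-)-\Psi(u_Q)\bigr)+\sum_{Q\text{ a leaf}}|Q|\Psi(u_Q).
\]
The matrices $u_Q$ and $u_Q^-$ have norm $O(L)$ and differ by rank at most $\rho_Q^c$. Their singular values thus satisfy $\sigma_{k+\rho_Q^c}(u_Q^-)\le\sigma_k(u_Q)$, and so $\Psi(u_Q^-)-\Psi(u_Q)\lesssim\gamma_c\rho_Q^c$. At a leaf,
\[
\Psi(u_Q)\lesssim\gamma_c\rk P_Q^c\le\gamma_c\sum_{R\supseteq Q}\rho_R^c .
\]
The total is $O(\gamma_c\sum_Q|Q|\rho_Q^c)$. Sum in $c$ and apply Lemma \ref{sort}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Fix $R\in\mathcal T$ and put $h^t=q_R^t+q_R^{t/2}$. Sums over classes will run over those active at $R$. For Hermitian $X,Y$ we have
\begin{equation}\label{split}
\tr(XY)=\sum_t\bigl(\tr(q_R^tXq_R^tY)-\tr(q_R^{t/2}Xq_R^{t/2}Y)\bigr)=\operatorname{Re}\sum_c\tr(h^tXP_R^cY).
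\end{equation}
By \eqref{kappa}, every matrix $U$ satisfies
\begin{equation}\label{amgm}
|\tr(h^tUP_R^cY)|\le\kappa_R^c\|q_R^tUP_R^c\|_2^2+\tilde\kappa_R^c\|q_R^tYP_R^c\|_2^2 .
\end{equation}

To prove \eqref{para}, take $s=1/8$, $X=U=|\Delta_R\psi|f_R$ and $Y=\Delta_Rg$. The terms containing $Y$ are controlled by Lemma \ref{energy}. For the others, \eqref{kappa} and Lemma \ref{stop}(iii) give
\[
\sum_c\kappa_R^c\|q_R^tf_RP_R^c\|_2^2\lesssim\sum_c\gamma_c\rk P_R^c\lesssim\sum_tt\rk(\Id-q_R^{t/2})\lesssim\inf_R\tr A .
\]
The scalar Carleson lemma gives $\sum_R\|\Delta_R\psi\|_{L^2}^2\inf_R\tr A\lesssim\mathfrak A$, and \eqref{para} follows.

We turn to \eqref{shift}, with $s=1/(8m)$. Let $\E_x$ and $\E_y$ denote averages over $R$. For a suitable choice of signs $\epsilon(x,y)$, the term of index $R$ equals $|R|\,\E_y\tr(XY)$, where
\[
X=X(y)=\Delta_R^if(y),\qquad Y=Y(y)=\E_x\,\epsilon(x,y)\Delta_R^jg(x).
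\]
We may assume that this term is nonzero. Let $R=R_0\supset R_1\supset\dots\supset R_i=I$ be the successive cubes containing $y$. Then
\begin{equation}\label{XY}
X=f_I^{1/2}\Gamma f_I^{1/2}\ \text{ with }\|\Gamma\|\le2^d,\qquad\text{and}\qquad\pm Y\le2^dg_R .
\end{equation}

Lemma \ref{energy} involves the projections at $I$, while \eqref{split} involves those at $R$. To compare them, let $\pi_l^c$ project onto $\bigcap_{k\le l}\ran P^c_{R_k}$, and put
\[
\pi^c=\pi_i^c,\qquad e^c=P_R^c-\pi^c,\qquad r^c=\frac1{|R|}\sum_{l=1}^m\ \sum_{Q\in\mathcal T:\,Q^{(l)}=R}|Q|\rho_Q^c .
\]
The projection $\pi^c_{l-1}-\pi^c_l$ depends only on $R_l$, lies below $P^c_{R_{l-1}}$, and has rank at most $\rho^c_{R_l}$. When we average its trace against $f_I$, we may replace $f_I$ by $f_{R_l}\le2^df_{R_{l-1}}$. Thus
\begin{equation}\label{lost}
\E_y\rk e^c\le r^c,\qquad\E_y\tr(e^cf_I)\lesssim\lambda r^c .
\end{equation}
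We insert $P_R^c=\pi^c+e^c$ in \eqref{split} and estimate the two resulting sums.

\smallskip
\emph{The terms with $\pi^c$.} We claim that
\begin{equation}\label{strong}
\kappa_R^c\,\E_y\|q_R^tX\pi^c\|_2^2\lesssim\mathcal E^c:=\E_y\,\kappa_I^c\|q_I^tXP_I^c\|_2^2+\gamma_cr^c .
\end{equation}
Since $a^t_{R_l}\le2^{dm}a_R^t$, our choice of $s$ gives $\kappa_R^c\le2^{d/4}\kappa^c_{R_l}$ whenever $c$ is active at $R_l$. Split $q_R^t$ into the orthogonal projections $q_I^t$ and $v_l=q^t_{R_{l-1}}-q^t_{R_l}$, $1\le l\le i$. The contribution of $q_I^t$ is bounded by the first term of $\mathcal E^c$. By \eqref{XY} and $\pi^c\le P_I^c$,
\[
\|v_lX\pi^c\|_2^2\lesssim\lambda\tr(v_lf_I)\,\one_{\{c\text{ is active at }R_{l-1}\}} .
\]
After averaging, we may replace $\tr(v_lf_I)$ by $\tr(v_lf_{R_l})\le2^da^t_{R_{l-1}}\delta^t_{R_l}$. By \eqref{kappa}, the contribution of $v_l$ is then $O(\gamma_c\E_y\rho^c_{R_l})$. This proves \eqref{strong}.

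Define $J$, $\tilde\pi^c$, $\tilde e^c$ and $\tilde{\mathcal E}^c$ in the same way, using $x$, $j$, $g$ and $\tilde\kappa$. We claim that, for every $y$,
\begin{equation}\label{weak}
\tilde\kappa_R^c\|q_R^tY(y)P_R^c\|_2^2\lesssim\tilde{\mathcal E}^c .
\end{equation}
Insert $P_R^c=\tilde\pi^c+\tilde e^c$ under the average defining $Y$. The part with $\tilde\pi^c$ is handled by Jensen's inequality and the analogue of \eqref{strong}. We test the other part against a matrix $Z$ with $\|Z\|_2=1$:
\begin{align*}
\E_x\bigl|\tr\bigl(Z^*q_R^t(\Delta_R^jg)\tilde e^c\bigr)\bigr|
&\lesssim\E_x\,\|g_J^{1/2}q_R^tZ\|_2\,\|g_J^{1/2}\tilde e^c\|_2\\
&\le\bigl(\tr(Z^*q_R^tg_Rq_R^tZ)\bigr)^{1/2}\bigl(\E_x\tr(\tilde e^cg_J)\bigr)^{1/2}\lesssim(b_R^t\nu r^c)^{1/2}.
\end{align*}
Together with \eqref{kappa}, this proves \eqref{weak}. Now \eqref{amgm} with $U=X\pi^c$ gives
\begin{equation}\label{good}
\sum_c\E_y|\tr(h^tX\pi^cY)|\lesssim\sum_c(\mathcal E^c+\tilde{\mathcal E}^c).
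\end{equation}

\smallskip
\emph{The terms with $e^c$.} The operator $h^t$ is a sum, with coefficients $1$ or $2$, of the projections $P_R^{c'}$ with $c'=(t',\lambda',\nu')$ and $t'\le t$. By \eqref{XY}, $\|P_R^cYP_R^{c'}\|\lesssim\sqrt{\nu\nu'}$. Hence
\begin{equation}\label{bad}
\sum_c\E_y|\tr(h^tXe^cY)|\lesssim\sum_{c,c':\,t'\le t}\sqrt{\nu\nu'}\;\E_y\|P_R^{c'}Xe^c\|_1 .
\end{equation}
For any projection $P$, \eqref{XY} gives the two bounds
\[
\|PXe^c\|_1\lesssim\bigl(\|Pf_IP\|\rk e^c\,\tr(e^cf_I)\bigr)^{1/2},\qquad
\|PXe^c\|_1\lesssim\bigl(\tr(Pf_I)\tr(e^cf_I)\bigr)^{1/2}.
\]
We can apply the first with $P=P_R^{c'}$, using $f_I\le2^{dm}f_R$. Alternatively, we can apply the first with $P=\pi^{c'}$ and the second with $P=e^{c'}$. By Cauchy--Schwarz and \eqref{lost},
\[
\E_y\|P_R^{c'}Xe^c\|_1\lesssim\sqrt{\lambda\lambda'}\,\min\Bigl(2^{dm/2}r^c,\ r^c+\sqrt{r^cr^{c'}}\Bigr).
\]
Use the first entry of the minimum if $t'\le2^{-dm}t$, and the second otherwise. By \eqref{active}, the sum of $\sqrt{\lambda'\nu'}$ over the classes of level $t'$ is $O(\sqrt{t'})$. So \eqref{bad} is bounded by a constant times
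\[
\sum_c\sqrt{\lambda\nu t}\;r^c+\sum_{2^{-dm}t<t'\le t}\beta_t\beta_{t'},\qquad\text{where }\beta_t=\sum_{c\text{ of level }t}\sqrt{\lambda\nu r^c}.
\]
We have $\sqrt{\lambda\nu t}\lesssim\gamma_c$. Since $\lambda\nu=\gamma_c(\lambda\nu/t)^{1-s}$, Cauchy--Schwarz and \eqref{active} also give $\beta_t^2\lesssim\sum_{c\text{ of level }t}\gamma_cr^c$. Consequently \eqref{bad} is $O(m\sum_c\gamma_cr^c)$.

\smallskip
Add this to \eqref{good}, multiply by $|R|$, and sum in $R$. Each term of Lemma \ref{energy} occurs at most once, and each $\rho_Q^c$ occurs for at most $m$ cubes $R$. By Lemmas \ref{sort} and \ref{energy}, the total is $O(m^2s^{-3}\mathfrak A)=O(m^5\mathfrak A)$.
\end{proof}

We next relate controlling functions to sparse families. We first fix the set $\mathcal P$ so that, for all matrices $B,B'\ge0$ and every unit vector $\xi$, some $p\in\mathcal P$ satisfies
\begin{equation}\label{net}
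\|p-\xi\xi^*\|\le1/n,\qquad B[\xi]B'[\xi]\le2\tr(pB)\tr(pB').
\end{equation}
To see that this is possible, normalize $\tr B=\tr B'=1$. For each triple $(B,B',\xi)$, some $p$ satisfies both inequalities strictly. Indeed, we can project onto $\xi$ if $B[\xi]B'[\xi]>0$, and otherwise onto a nearby vector outside both kernels. By compactness, finitely many $p$ suffice. The size of $\mathcal P$ will not enter any constant.

For $f,g\ge0$ we have
\begin{equation}\label{form}
\int\tr\bigl((\A_\theta f)g\bigr)=\int\sum_{Q,p}\theta_{Q,p}(x)\tr(pf_Q)\tr(pg_Q)\,dx .
\end{equation}
Let $\Lambda(f,g)$ be the supremum of this quantity over all sparse families.

\begin{lemma}\label{dual}
For every finite collection of cubes $\mathcal F$, there is a function $A$ that controls $(f,g)$ on $\mathcal F$ and satisfies $\int\tr A\lesssim\Lambda(f,g)$.
\end{lemma}

\begin{proof}
By enlarging the cubes we may assume that $\mathcal F\subset\mathscr D^*$, at the cost of a factor $6^{2d}$. For each $x$, maximize the integrand on the right of \eqref{form} subject to \eqref{sparse}, using only cubes of $\mathcal F$ that contain $x$. This is a strictly feasible finite semidefinite program. By duality its value equals $\tr B(x)$ for some $B(x)\ge0$ such that
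\[
\tr(pf_Q)\tr(pg_Q)\le\tr(pB(x))\qquad\text{whenever }x\in Q\in\mathcal F,\ p\in\mathcal P .
\]
Only finitely many different programs occur, so $B$ and the maximizers can be taken to be simple functions. The maximizers form a sparse family, whence $\int\tr B\le\Lambda(f,g)$. By \eqref{net}, $A=2B+\frac2n(\tr B)\Id$ controls $(f,g)$ on $\mathcal F$, and $\tr A=4\tr B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We use Hyt\"onen's representation theorem in the form given in \cite[Section 3]{Hy2}. In the sense of bilinear forms,
\[
T=\E_\omega\Bigl(\sum_{i,j\ge0}c_{ij}S_\omega^{ij}+\Pi^\omega_{T1}+(\Pi^\omega_{T^*1})^*\Bigr),\qquad|c_{ij}|\lesssim2^{-\delta\max(i,j)/2}.
\]
The expectation is over random dyadic grids $\mathscr D^\omega$. In terms of the martingale differences of such a grid, $S^{ij}_\omega=\sum_R\Delta_R^jS_R\Delta_R^i$, where $S_R$ has a kernel bounded by $C|R|^{-1}\one_{R\times R}$. The paraproducts are $\Pi^\omega_\psi f=\sum_Qf_Q\Delta_Q\psi$, and $T1,T^*1\in\mathrm{BMO}$. The identity is stated for $C^1_c$ functions. It extends to $L^2$ because the shifts and paraproducts are uniformly bounded there.

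Let $f,g\ge0$ be bounded with compact support, and apply the identity entry by entry. Any finite set of cubes of $\mathscr D^\omega$ lies in finitely many disjoint finite trees. So Proposition \ref{main} and Lemma \ref{dual} bound all finite partial sums of the shifts and paraproducts. Since $\sum|c_{ij}|(1+i+j)^5<\infty$, we obtain
\begin{equation}\label{bilinear}
\Bigl|\int\tr\bigl((Tf)g\bigr)\Bigr|\le C_0\,\Lambda(f,g),
\end{equation}
with $C_0$ independent of $n$.

Keep $f$ fixed. Let $\mathcal K$ be the set of Hermitian $h\in L^2$ such that $h\le\A_\theta f$ a.e.\ for some sparse $\theta$. It is convex, because sparse families form a convex set and $\A_\theta$ is linear in $\theta$. It contains every $\A_\theta f$, since scalar shifts with Carleson coefficients are bounded on $L^2$.

Suppose that $Tf/C_0$ is not in the closure of $\mathcal K$. By the Hahn--Banach theorem there is a Hermitian $g\in L^2$ with
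\[
\int\tr\bigl((Tf)g\bigr)>C_0\sup_{h\in\mathcal K}\int\tr(hg).
\]
As $\mathcal K$ contains all $h\le0$ in $L^2$, we must have $g\ge0$. The supremum is then $\Lambda(f,g)$. The strict inequality persists if we replace $g$ by $g\one_{\{|x|+\|g\|\le k\}}$ with $k$ large, and this contradicts \eqref{bilinear}.

Hence $Tf/C_0$ is an almost everywhere limit of elements of $\mathcal K$. By Lemma \ref{limit} in the appendix, $Tf\le9C_0\A_\theta f$ for some sparse $\theta$.

If $f\ge0$ is only integrable, let $f_k=f\one_{\{|x|+\|f\|\le k\}}$. Then $Tf_k\le9C_0\A_{\theta^k}f$ for suitable $\theta^k$. By the scalar weak type inequality, $Tf_k\to Tf$ a.e.\ along a subsequence. Lemma \ref{limit} now gives $Tf\le81C_0\A_\theta f$.

Finally, write a Hermitian $f$ as $f_+-f_-$ with $0\le f_\pm\le|f|$. Apply what we have proved to $\pm T$ and $f_\pm$, and take the average of the four sparse families.
\end{proof}

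\section{Applications}

The following observation takes the place of the disjointness of the sets $E(Q)$. If $\theta$ is sparse, then for a.e.\ $x$ and all matrices $F,G\ge0$,
\begin{equation}\label{rearr}
\sum_{Q,p}\theta_{Q,p}(x)\tr(pF)\tr(pG)\le\sum_k\sigma_k(F)\sigma_k(G).
\end{equation}
Indeed, let $(\xi_k)$ and $(\eta_l)$ be orthonormal eigenbases of $F$ and $G$. The left-hand side equals $\sum_{k,l}d_{kl}\sigma_k(F)\sigma_l(G)$, where $d_{kl}=\sum_{Q,p}\theta_{Q,p}(x)\,p[\xi_k]\,p[\eta_l]$. By \eqref{sparse}, the nonnegative matrix $(d_{kl})$ has row and column sums at most one. So \eqref{rearr} follows from the rearrangement inequality.

\subsection{Matrix weights and the trace class}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\pm B\le B'$, then $\|B\|_1\le\tr B'$. Conjugating Theorem \ref{thmA} by $W^{1/2}$ and using \eqref{form}, we get
\begin{equation}\label{weighted}
\int\|W^{1/2}(Tf)W^{1/2}\|_1\le C_T\int\sum_{Q,p}\theta_{Q,p}\tr(p|f|_Q)\tr(pW_Q).
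\end{equation}
Now \eqref{B1} follows from \eqref{rearr}.

For \eqref{B2}, take $W=w\,\Id$. It suffices to estimate the part of \eqref{weighted} that comes from a finite collection $\mathcal F$ in a single grid. For $Q\in\mathcal F$, let $\mathfrak m_Q$ be the least trace of a matrix that dominates $|f|_R$ for all $R\in\mathcal F$ containing $Q$. Then $\mathfrak m_Q\le\mathfrak mf$ on $Q$. Put $\mathcal F_k=\{Q\in\mathcal F:2^k<\mathfrak m_Q\le2^{k+1}\}$. Using the matrix associated with the smallest cube of $\mathcal F_k$ that contains $x$, we see from \eqref{sparse} that
\[
\sum_{Q\in\mathcal F_k}\sum_p\theta_{Q,p}(x)\tr(p|f|_Q)\le2^{k+1}.
\]
Let $S$ run over the maximal cubes of $\mathcal F_k$. The contribution of $\mathcal F_k$ to the integral is at most
\[
2^{k+1}\sum_S\int_SM(w\one_S)\le2^{k+1}[w]_{A_\infty}\,w(\{\mathfrak mf>2^k\}).
\]
Summing in $k$ completes the proof.
\end{proof}

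\subsection{Bounds for the positive shifts}

We use the following case of Junge's Doob inequality \cite{Ju}. Let $1<r<\infty$, let $v$ be a scalar weight, and let $0\le f\in L^r(v;S_r)$. Given finitely many cubes $Q$ of one grid, there is $F\ge0$ such that
\[
F\ge\frac1{v(Q)}\int_Qfv\ \text{ on each }Q,\qquad\|F\|_{L^r(v;S_r)}\le C_r\|f\|_{L^r(v;S_r)},
\]
where $C_r$ depends only on $r$. With this inequality and \eqref{rearr}, the scalar argument of Cruz-Uribe, Martell and P\'erez \cite{CMP} applies.

\begin{proof}[Proof of Theorem \ref{thmC}]
It is enough to bound the bilinear form of $\A_\theta$ on positive functions, and to consider finitely many cubes of one grid. Let $F$ and $G$ be given by Junge's inequality for $f$ and $g$ with Lebesgue measure. By \eqref{rearr}, the form \eqref{form} is at most $\int\|F\|_r\|G\|_{r'}$. This gives the first assertion.

For the second, put $v=w^{-1}$, and choose $F$ for $(f,v)$ and $G$ for $(g,w)$ with $r=2$. Since $v_Qw_Q\le[w]_{A_2}$,
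\[
\int\tr\bigl(\A_\theta(fv)\,gw\bigr)\le[w]_{A_2}\int\|F\|_2\|G\|_2\,v^{1/2}w^{1/2}\lesssim[w]_{A_2}\|f\|_{L^2(v;S_2)}\|g\|_{L^2(w;S_2)}.\qedhere
\]
\end{proof}

\appendix
\section{Limits of sparse bounds}

Here we prove the limiting statement used for Theorem \ref{thmA}. Some care is needed because a sequence of sparse families may concentrate on smaller and smaller cubes. The dimension $n$ and the set $\mathcal P$ are fixed throughout.

\begin{lemma}\label{limit}
Let $f\ge0$ be integrable. Suppose that $h_k\le\A_{\theta^k}f$ for sparse families $\theta^k$, and that $h_k\to h$ a.e. Then $h\le9\A_\theta f$ a.e.\ for some sparse family $\theta$.
\end{lemma}

\begin{proof}
We have $0\le\theta^k_{Q,p}\le1$. After passing to a subsequence, each $\theta^k_{Q,p}$ converges weak-$*$ in $L^\infty$. The limits form a sparse family $\theta^\infty$, and $\alpha^k_{Q,p}\to\alpha^\infty_{Q,p}$.

Pass to a further subsequence so that $\sum|\alpha^k_{Q,p}-\alpha^\infty_{Q,p}|\,\|f_Q\|\le1/k$. Here the sum runs over all $p$ and all cubes that meet $B(0,k)$ and have $2^{-k}\le\ell(Q)\le2^k$. Larger cubes contribute $o(1)$ to $\A_{\theta^k}f$, because $f$ is integrable. Therefore, pointwise,
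\begin{equation}\label{tail}
h_k\le\A_{\theta^\infty}f+o(1)\Id+\sum_p(L_p^ku_p)\,p,
\end{equation}
where
\[
u_p=\tr(pf),\qquad L_p^ku=\sum_{\ell(Q)<2^{-k}}\alpha^k_{Q,p}\langle u\rangle_Q\one_Q .
\]

Each $L_p^k$ is a sum of $3^d$ scalar positive shifts with Carleson constant at most one. These operators are thus uniformly bounded on $L^2$ and uniformly of weak type $(1,1)$; see the appendix of \cite{CR}. In particular, $L_p^k1$ is bounded in $L^2_{\mathrm{loc}}$. Moreover, $L_p^ku-u\,L_p^k1\to0$ locally in measure for every $u\in L^1$. This is clear for $u\in C_c$, and the general case follows by density from the uniform bounds.

Along a subsequence, this convergence holds a.e.\ for $u=u_p$, and $L_p^k1$ converges weakly in $L^2_{\mathrm{loc}}$ to some $\vartheta_p\ge0$. For $\varphi\in C_c$,
\[
\int\varphi\,L_p^k1=\int\varphi\sum_{\ell(Q)<2^{-k}}\theta^k_{Q,p}+o(1),
\]
so $\sum_p\vartheta_p\,p\le\Id$ a.e. By Mazur's lemma, suitable convex combinations of the tails of the sequence $(L_p^k1)_{p\in\mathcal P}$ converge a.e.\ to $(\vartheta_p)_{p\in\mathcal P}$. Taking the same combinations in \eqref{tail} gives
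\[
h\le\A_{\theta^\infty}f+\sum_p\vartheta_pu_p\,p\quad\text{a.e.}
\]

It remains to dominate the last sum, and we do so within one of the grids. By Lebesgue's differentiation theorem, we can partition almost all of $\R^d$ into countably many measurable sets $E$ with the following property. There are constants $\vartheta_{E,p}\ge0$ and $\varepsilon_E>0$ such that, for all $x\in E$ and $p\in\mathcal P$,
\[
\vartheta_{E,p}\le\vartheta_p(x)\le2\vartheta_{E,p},\qquad\langle u_p\rangle_Q\ge\tfrac12u_p(x)\ \text{ whenever }x\in Q,\ \ell(Q)\le\varepsilon_E .
\]
Let $\mathcal Q_E$ consist of the maximal cubes with $\ell(Q)\le\varepsilon_E$ and $|Q\cap E|\ge|Q|/2$. They are disjoint and cover almost all of $E$. Hence
\[
\theta'_{Q,p}=\sum_{E:\,Q\in\mathcal Q_E}\vartheta_{E,p}\one_{Q\cap E}
\]
is a sparse family. For $Q\in\mathcal Q_E$ and $x\in Q\cap E$ we have $\langle\theta'_{Q,p}\rangle_Q\langle u_p\rangle_Q\ge\vartheta_p(x)u_p(x)/8$. So $\sum_p\vartheta_pu_p\,p\le8\A_{\theta'}f$ a.e., and we may take $\theta=(\theta^\infty+8\theta')/9$.
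\end{proof}

\end{document}
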